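\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\singsupp}{\operatorname{sing\,supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\title[When is every $P$-convex set strongly $P$-convex?]{When is every $P$-convex subset of $\R^d$ strongly $P$-convex?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Confirming a conjecture of Tr\`eves, Kalmes proved that on open subsets of the plane a constant coefficient operator $P(D)$ which is surjective on $C^\infty$ is also surjective on $\mathscr{D}'$. We determine all polynomials $P$ in three variables for which the same is true on every open subset of $\R^3$. Two conditions are needed. One is the inclusion on which Kalmes' proof rests, and the other concerns the local branches at infinity of the complex zero set of $P$. Both are necessary in every dimension. In every dimension they are also sufficient if $P$ is hyperbolic, homogeneous, or has real characteristics of locally constant multiplicity. For arbitrary $P$ they cease to be sufficient in dimension four.
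\end{abstract}

\maketitle

\section{Introduction}

Let $P\in\C[X_1,\ldots,X_d]$, $d\geq 2$, have degree $m\geq 1$ and principal part $P_m$, and let $\Omega\subset\R^d$ be open. By Malgrange \cite{Mal}, $P(D)$ maps $C^\infty(\Omega)$ onto itself exactly when $\Omega$ is {\it $P$-convex}. This means that for $u\in\mathscr{E}'(\Omega)$, confining $\supp P(-D)u$ to a compact subset of $\Omega$ confines $\supp u$ to another one. By H\"ormander \cite{H62}, $P(D)$ maps $\mathscr{D}'(\Omega)$ onto itself exactly when $\Omega$ is {\it strongly $P$-convex}, that is, when $\Omega$ is in addition {\it $P$-convex for singular supports}, the analogous condition with $\singsupp$ in place of $\supp$.

Let us say that $P$ has the {\it Tr\`eves property} if every $P$-convex open subset of $\R^d$ is strongly $P$-convex. Tr\`eves conjectured \cite[p.\ 389]{Tr}, and Kalmes proved \cite[Theorem 1]{K1}, that all polynomials in two variables have this property. For $d\geq 3$ the wave operator does not (see \cite[Example 12]{K1}, and \cite{H70} for operators of real principal type). Hypoelliptic polynomials trivially have it. Kalmes \cite{K2} later established it for polynomials which act along a subspace and are elliptic there, and for products of polynomials of degree one. We know of no earlier characterization in any dimension $d\geq 3$.

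Our characterization involves two notions. The first is H\"ormander's function
\[\sigma_P(V)=\inf_{t\geq 1}\liminf_{\xi\to\infty}\frac{\tilde P_V(\xi,t)}{\tilde P(\xi,t)},\qquad \tilde P_V(\xi,t)=\sup_{\eta\in V,\,|\eta|\leq t}|P(\xi+\eta)|,\qquad\tilde P=\tilde P_{\R^d},\]
on the subspaces $V$ of $\R^d$. We write $\sigma_P(N)$ for $\sigma_P(\R N)$.

For the second, let $\PP(\xi,h)=h^mP(\xi/h)$ be the homogenization of $P$. Let $V$ be a hyperplane through $0$ and fix $e\in\R^d\setminus V$ with $P_m(e)\neq 0$. We say that $P$ {\it touches $V$ at} $N\in V\setminus\{0\}$ if the germ of $\{\PP=0\}\subset\C^{d+1}$ at $(N,0)$ has an irreducible analytic component $Y$ such that all points $(\xi+ze,0)\in Y$ near $(N,0)$, where $\xi\in V+iV$ and $z\in\C$, satisfy
\begin{itemize}
\item[(T1)] $z$ is real if $\xi$ is real,
\item[(T2)] $|z|\leq C|\xi-N|^2$.
\end{itemize}
Thus the part at infinity of some branch of $\{P=0\}$ has to be real and tangent to $V$. We say that $P$ {\it touches} $V$ if it does so at every $N\in V\setminus\{0\}$. By Theorem \ref{lines} below, this does not depend on $e$.

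\begin{theo}\label{main}
Consider the conditions
\begin{itemize}
\item[i)] $P_m(N)=0$ for every $N\in S^{d-1}$ with $\sigma_P(N)=0$,
\item[ii)] $P$ touches every hyperplane $V$ with $\sigma_P(V)=0$.
\end{itemize}
For $d\leq 3$, $P$ has the Tr\`eves property if and only if i) and ii) hold. For arbitrary $d$ the following are true.
\begin{itemize}
\item[a)] The Tr\`eves property implies i) and ii).
\item[b)] If $P$ is hyperbolic, the Tr\`eves property is equivalent to i) and ii).
\item[c)] If $P$ is homogeneous, or if the order of vanishing of $P_m$ is locally constant on $\{N\in S^{d-1};\,P_m(N)=0\}$, the Tr\`eves property is equivalent to i).
\item[d)] Condition i) holds if and only if every open set which is both $P$-convex and $P_m$-convex is strongly $P$-convex.
\end{itemize}
\end{theo}

For $d=2$, condition i) always holds by the key lemma of Kalmes \cite[Lemma 4]{K1}, and $P_m$ has finitely many zeros on $S^1$. So his theorem is the case $d=2$ of c). For $d=3$, condition i) is no longer enough: $\xi_1\xi_2$ has the Tr\`eves property in $\R^3$ while $\xi_1\xi_2+1$ does not, although both satisfy i). For $d\geq 4$, even i) and ii) together are not sufficient for all $P$ (Example \ref{four}), and we do not obtain a criterion covering all polynomials in these dimensions.

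Let $d_\Omega(x)=\dist(x,\R^d\setminus\Omega)$. We say that $\Omega$ satisfies the {\it minimum principle along} a subspace $W$ if, for all $x$ and all compact $K\subset\Omega\cap(x+W)$, the minimum of $d_\Omega$ on $K$ is attained on the boundary of $K$ in $x+W$. This implies the minimum principle along every larger subspace. The main step towards Theorem \ref{main} is the following result.

\begin{theo}\label{lines}
Let $V\subset\R^d$ be a hyperplane through $0$. Every $P$-convex open set satisfies the minimum principle along the line $V^\perp$ if and only if $P$ touches $V$.
\end{theo}

Section 2 reduces $P$-convexity for singular supports to minimum principles. In section 3 we derive minimum principles from $P$-convexity by constructing zero solutions with thin supports. Section 4 shows that there are no such solutions if $P$ does not touch $V$, which yields Theorem \ref{lines}. Section 5 contains the proof of Theorem \ref{main} and examples.

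Our notation follows \cite{H}. The conditions in both theorems are unchanged when $P(\xi)$ is replaced by $P(-\xi)$, so from now on we write $P(D)$ instead of $P(-D)$ in the definitions of $P$-convexity. The letters $C,c$ denote positive constants which may change from line to line.

\section{Localizations at Infinity and Singular Supports}

Let $\LL$ be the set of non-zero multiples of the polynomials in
\[\bigcap_{k\in\N}\overline{\{P(\xi+t\,\cdot)/\tilde P(\xi,t);\ t\geq k,\ \xi\in\R^d,\ |\xi|\geq t^k\}}.\]
Then $\LL\cup\{0\}$ is closed. If $Q\in\LL$, then $Q(\eta+r\,\cdot)\in\LL$ for $\eta\in\R^d$, $r>0$. Letting $r\to0$ we see that the homogeneous part $Q_{[\eta]}$ of lowest degree of $Q(\eta+\cdot)$ is in $\LL$. We write $\Lambda(Q)$ for the space of all $\eta\in\R^d$ with $\langle\eta,\nabla Q\rangle\equiv0$, and we call $V$ {\it maximal} if it is maximal among the subspaces with $\sigma_P(V)=0$.

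\begin{lem}\label{loc}
\begin{itemize}
\item[i)] $\sigma_P(V)=0$ if and only if some $Q\in\LL$ vanishes on $V$.
\item[ii)] If $P$ is hyperbolic, every maximal $V$ is a hyperplane.
\end{itemize}
\end{lem}

{\sc Proof.} i) Let $\sigma_P(V)=2c>0$. The supremum of $|\xi|$ over the set where $\tilde P_V(\xi,t)\leq c\tilde P(\xi,t)$ is a finite semialgebraic function of $t$, hence at most $t^k$ for some $k$ and large $t$. Thus $\tilde Q_V(0,1)\geq c\tilde Q(0,1)$ for all $Q\in\LL$.

Let $\sigma_P(V)=0$. If the lower limit in the definition vanishes for one $t$, it vanishes for all $t$. So in any case it tends to $0$ along a sequence $t_n\to\infty$. We choose $|\xi_n|\geq t_n^n$ with $\tilde P_V(\xi_n,t_n)/\tilde P(\xi_n,t_n)\to0$ and pass to a limit.

ii) Among the $Q\in\LL$ vanishing on $V$, take one whose order of vanishing $k$ at $0$ is least. We may assume $Q=Q_{[0]}$. For $\eta\in V$ also $Q_{[\eta]}$ vanishes on $V$, so it has degree $k$ and $Q(\eta+\cdot)=Q$. Hence $V\subset\Lambda(Q)$. If now $\eta$ is any real zero of $Q$, then $Q_{[\eta]}$ vanishes on $V+\R\eta$, so $\eta\in V$.

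The directions with respect to which $P$ is hyperbolic form an open set \cite[Section 12.4]{H}. Pick one, $\theta$, outside $V$. If there were $\xi\notin V+\R\theta$, then $\tau\mapsto Q(\xi+\tau\theta)$ would have a non-real zero. By Hurwitz' theorem $P$ would have zeros $\xi'+\tau\theta$ with $\xi'$ real and $|\im\tau|$ arbitrarily large, contrary to hyperbolicity.\hfill$\square$\\

The next proposition is our tool for singular supports. Necessity is \cite[Corollary 11.3.2]{H}, and the case of a single maximal subspace is in \cite{K2}. The proof combines H\"ormander's logarithmic frequency scale with Gaussian transforms, used as in the theory of the second analytic wave front set (cf.\ \cite{Sj}).

\begin{prop}\label{sing}
$\Omega$ is $P$-convex for singular supports if and only if it satisfies the minimum principle along $V^\perp$ whenever $\sigma_P(V)=0$.
\end{prop}

{\sc Proof.} We prove sufficiency. For $u\in\mathscr{E}'(\Omega)$ the singular supports of $u$ and $P(D)u$ have the same convex hull \cite[Theorem 7.3.9]{H}. So we may assume $\Omega\neq\R^d$, and it is enough to show that $u$ is smooth in $\{d_\Omega<\delta\}$ if $P(D)u$ is. Suppose instead that $u$ is singular somewhere in $U=\{x\in\R^d;\,d_\Omega(x)<\delta_1\}$, where $\delta_1<\delta$. Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\supp u$, and put $L=\supp\chi$ and
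\[T_tv(x,\xi)=\int e^{-t|x-y|^2+i\langle x-y,\xi\rangle}v(y)\,dy.\]
For a quadratic form $0\leq B(y)\leq|y|^2$ there is a centered Gaussian probability measure $\nu$, carried by $(\ker B)^\perp$, with
\begin{equation}\label{gauss}
e^{-tB(y)}=\int e^{it\langle y,\theta\rangle}d\nu(\theta),\qquad\nu(\{|\theta|\geq\rho\})\leq 2^{d/2}e^{-\rho^2t/8}.
\end{equation}

Consider sequences of test functions $v_n$ supported in $L$, numbers $t_n\to\infty$, and polynomials $Q_n\to Q\in\LL$ of degree at most $m$. We call $(v_n,t_n,Q_n)$ {\it admissible with limit $Q$} if $f_n=Q_n(D/t_n)v_n$ satisfies
\[\|v_n\|_{L^1}+\|f_n\|_{L^1}\leq e^{o(t_n)},\qquad t_n^{-1}\log\|f_n\|_{L^1(U)}\to-\infty.\]
We call the pair $(Q,x)$ {\it singular} if $|T_{t_n}v_n(x_n,0)|\geq e^{-o(t_n)}$ for some such sequence and some $x_n\to x$. This forces $x\in L$, and it is not affected by multiplying $Q$ by a non-zero constant.

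A diagonal argument shows that the singular pairs form a closed subset of $\LL\times\R^d$. It also shows that if a compact set $\mathscr{C}\subset\LL\times\R^d$ contains no singular pair, there is $\kappa>0$ such that $\limsup t_n^{-1}\log|T_{t_n}v_n(x_n,0)|\leq-\kappa$ for all admissible sequences with $\lim(Q_n,x_n)\in\mathscr{C}$. Moreover, if $\eta_n\to\eta$ and $r_n\to r>0$, then $(e^{-it_n\langle\cdot,\eta_n\rangle}v_n,\,r_nt_n,\,Q_n(\eta_n+r_n\cdot))$ is again admissible. Therefore
\begin{equation}\label{unif}
|T_{rt_n}v_n(x,t_n\eta)|\leq e^{-\kappa rt_n+o(t_n)}
\end{equation}
uniformly on every compact set of triples $(x,\eta,r)$, $r>0$, for which $(Q(\eta+r\,\cdot),x)$ belongs to $\mathscr{C}$ up to a constant factor. We often write $t$ for $t_n$.

{\it Step 1. There is a singular pair with $x\in U$.} Let $u=\sum u_j$ be a Littlewood--Paley decomposition, with $\hat u_j$ supported in $2^{j-1}\leq|\xi|\leq2^{j+1}$ for $j\geq1$. Take a closed ball in $U$ whose interior meets $\singsupp u$. There are $M$ and, for infinitely many $j$, points $x_j$ in this ball with $|u_j(x_j)|\geq2^{-jM}$. Otherwise, by interpolation, all derivatives of the $u_j$ would decrease rapidly there.

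The norms of $(1-\chi)u_j$ in $L^1$ and of $P(D)(\chi u_j)$ in $L^1(U)$ are at most $2^{-jN_j}$, where $N_j\to\infty$. Put $t_j=j\min(j,\sqrt{N_j})$. In the identity $(2\pi)^du_j(x_j)=\int T_{t_j}u_j(x_j,\xi)\,d\xi$, the complement of the shell $2^{j-2}\leq|\xi|\leq2^{j+2}$ contributes $O(2^{-jk})$ for every $k$. So the shell contains a point $\xi_j$ with $|T_{t_j}u_j(x_j,\xi_j)|\geq c2^{-j(M+d)}$. Now take $v_j=e^{-i\langle\cdot,\xi_j\rangle}\chi u_j$ and $Q_j=P(\xi_j+t_j\cdot)/\tilde P(\xi_j,t_j)$, and pass to a subsequence.

{\it Step 2. If $(Q,x)$ is singular and $x\in U$, then $Q(0)=0$.} Otherwise let $\nu$ belong to $B(y)=|y|^2$, let $I$ be a small cube about $0$, and put
\[\psi_n(y)=\int_Ie^{it\langle y,\theta\rangle}Q_n(\theta)^{-1}d\nu(\theta).\]
These functions are uniformly bounded, and $Q_n(D/t)\psi_n=e^{-t|y|^2}+O(e^{-ct})$. If $|y_j|\geq\varepsilon$, moving $\theta_j$ slightly in the direction $i\operatorname{sgn}y_j$ shows that $\psi_n(y)=O(e^{-c(\varepsilon)t})$. Hence $T_tv_n(x_n,0)=\psi_n*f_n(x_n)+O(e^{-ct})$ is exponentially small, a contradiction.

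{\it Step 3. If $(Q,x)$ is singular, so are $(Q(r\,\cdot),x)$ for $0<r\leq1$ and $(Q_{[0]},x)$.} By \eqref{gauss} with $B(y)=(1-r)|y|^2$ we have $T_tv_n(x_n,0)=\int T_{rt}v_n(x_n,t\theta)\,d\nu(\theta)$. The tail estimate gives $\theta_n\to0$ with $|T_{rt}v_n(x_n,t\theta_n)|\geq e^{-o(t)}$. This is the first claim, and $r\to0$ gives the second.

{\it Step 4. An extremal pair.} Let $\delta_0\in(0,\delta_1)$ be the minimum of $d_\Omega(x)$ over all singular pairs. Among the pairs attaining it, choose one for which the order of vanishing $k$ of $Q$ at $0$ is least. By Steps 2 and 3, $k\geq1$ and we may take $Q$ homogeneous of degree $k$. Then $V=\Lambda(Q)$ satisfies $\sigma_P(V)=0$. Let $Z$ be the non-empty compact set of all $x$ such that $d_\Omega(x)=\delta_0$ and $(Q,x)$ is singular. We claim:
\begin{equation}\label{claim}
\text{if $x\in Z$, then $(Q,x')$ is singular for all $x'\in x+V^\perp$ near $x$.}
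\end{equation}
Granting this, $Z\cap(x+V^\perp)$ has a compact neighborhood in $\Omega\cap(x+V^\perp)$ on whose boundary $d_\Omega>\delta_0$. This contradicts the minimum principle, so only \eqref{claim} remains to be proved.

Let $\mathscr{F}\subset\LL$ be the closure of the set of normalized polynomials $Q(\eta+\cdot)/\tilde Q(\eta,1)$ with $\dist(\eta,V)\geq1/2$. Its elements vanish at $0$ to order less than $k$. Indeed, if $c_jQ(\eta_j+\cdot)$ converges to a non-zero form of degree $k$, then $\lim c_j\neq0$ and $\langle\eta_j,\nabla Q\rangle\to0$, so $\dist(\eta_j,V)\to0$. Thus $x\in Z$ is the center of an open ball $O$, of radius $\rho$ say, such that $\mathscr{F}\times\overline O$ contains no singular pair. Let $\kappa\leq1/8$ be a corresponding constant in \eqref{unif}.

{\it Step 5. Proof of \eqref{claim}.} Suppose that $(Q,x+a_0e_1)$ is not singular, where $0<a_0<\rho$ and, after a rotation, $e_1\in V^\perp$. Write $y=(y_1,y^*)$. Take $v_n,t_n,x_n$ showing that $(Q,x)$ is singular, and define entire functions
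\[H_n(z)=\int k_t(x_{n,1}+z-y_1)e^{-t|x_n^*-y^*|^2}v_n(y)\,dy,\qquad k_t(s)=e^{-ts^2}\,\frac{2\sin ts}{s}.\]
For real $a$ we have $H_n(a)=t\int_{-1}^1T_tv_n(x_n+ae_1,t\theta e_1)\,d\theta$. No pair $(Q(\theta e_1+\cdot),x')$ with $|\theta|\leq1$ and $x'$ near $x+a_0e_1$ is singular. For $\theta\neq0$ this follows from Step 3 with $r=|\theta|$ and the choice of $O$. So by \eqref{unif}, $H_n$ is exponentially small on a real interval about $a_0$.

To bound $H_n$ at complex points, put $\varphi_\pm(s)=\pm is-s^2$. Direct computation gives
\[k_t(s)=t\sum_\pm\int_0^1(1\pm is)e^{rt\varphi_\pm(s)}dr,\qquad(1\pm is)e^{rt\varphi_\pm}=\frac12\Big(1\mp\frac{i}{rt}\partial_s\Big)e^{rt\varphi_\pm}.\]
Define $J_\pm(z,r)$ like $H_n(z)$, with $e^{rt\varphi_\pm}$ in place of $k_t$. For $z=a+ib$, \eqref{gauss} with $B(y)=(1-r)|y^*|^2$ yields
\[J_\pm(z,r)=e^{rt(b^2\mp b)}\int T_{rt}v_n\big(x_n+ae_1,t\eta\big)\,d\nu(\theta),\qquad\eta=r(\pm1-2b)e_1+\theta.\]
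Let $|a|<\rho$ and $|b|<\kappa/2$. Since $\theta\perp e_1$ we have $\dist(\eta/r,V)\geq1/2$, and $Q(\eta+r\,\cdot)=r^kQ(\eta/r+\cdot)$. We use \eqref{unif} for $|\theta|\leq1$ and the tail estimate for $|\theta|>1$. For every $\varepsilon>0$ this gives $|J_\pm|\leq e^{o(t)}$, uniformly for $\varepsilon\leq r\leq1$ and locally uniformly in $z$. By Cauchy's inequality the same holds for $\partial_zJ_\pm$. The range $r<\varepsilon$ contributes at most $e^{\varepsilon t+o(t)}$ to $H_n$. Hence $|H_n|\leq e^{o(t)}$ locally uniformly in the rectangle. By the two constants theorem, $H_n$ is exponentially small near $0$.

Finally, $0\leq\hat k_t\leq2\pi$, and $\hat k_t=2\pi+O(e^{-ct})$ on $[-t/2,t/2]$. So the convolution of $k_t$ with $e^{-ts^2}$ is $2\pi e^{-ts^2}+O(e^{-ct})$, and
\[2\pi T_tv_n(x_n,0)=\int_\R e^{-ta^2}H_n(a)\,da+O(e^{-ct}).\]
As $|H_n|\leq2t\|v_n\|_{L^1}$ on $\R$, the right hand side is exponentially small. This contradicts the choice of $v_n$.\hfill$\square$

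\section{Zero Solutions and the Minimum Principle}

Zero solutions supported in tubes were constructed by Cohoon \cite{Co} and, with applications to $P$-convexity, by Cia\'s and Kalmes \cite{CK}, for special principal parts. We need only local solutions, and for these one branch of $\{\PP=0\}$ suffices. The construction is a variant of H\"ormander's in \cite[Theorem 8.6.7]{H}.

Let $V$ be a subspace with basis $v_1,\ldots,v_p,N$, and let $e\notin V$. We put
\begin{equation}\label{coord}
x_1=\langle x,e\rangle,\quad y_j=\langle x,v_j\rangle,\quad s=\langle x,N\rangle,\quad F(z,\zeta,h)=\PP\Big(ze+\sum\zeta_jv_j+N,h\Big),
\end{equation}
and we write $P(\lambda,\eta,\tau)$ for $P(\lambda e+\sum\eta_jv_j+\tau N)$.

\begin{lem}\label{null}
Let $f(z,\zeta,h)$ be a Weierstrass polynomial in $z$ of degree $\mu\geq1$ dividing $F$ at $0$, and let $c_j>0$. Assume that for small $\zeta$ the roots of $f(\cdot,\zeta,0)$ satisfy $|z|\leq\sum c_j|\zeta_j|^2$, and are real if $\zeta$ is real. Then for every $R>0$ there are $\varepsilon>0$ and a smooth solution $u(x_1,y,s)$ of $P(D)u=0$ in $\{|x_1|<R,\ s<\varepsilon\}$ with
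\[0\in\supp u\subset\Big\{\sum y_j^2/c_j\leq C_0Rs\Big\},\]
where $C_0$ is an absolute constant.
\end{lem}

{\sc Proof.} Rescaling the $v_j$ we may assume $c_j=1$. Fix $\rho_0$ small and $\tau_0$ large. For $|\tau|\geq\tau_0$ and $|\eta|\leq2\rho_0|\tau|$ let $\lambda_1/\tau,\ldots,\lambda_\mu/\tau$ be the roots of $f(\cdot,\eta/\tau,1/\tau)$. Then $P(\lambda_k,\eta,\tau)=0$, and each $\lambda_k$ is within $C|\tau|^{1-1/\mu}$ of a number $\tau z$ with $f(z,\eta/\tau,0)=0$. These numbers satisfy $|\tau z|\leq|\eta|^2/|\tau|$.

For real $\eta$, the maximum of $|\im(\tau z)|$ over these numbers is subharmonic in $\tau$ and vanishes for real $\tau$. In the half annulus $|\tau|/2<|\tau'|<2|\tau|$, $\im\tau'<0$, the two arcs have harmonic measure $O(|\im\tau|/|\tau|)$ at $\tau$. Hence for $|\eta|\leq\rho_0|\tau|$ and $\im\tau\leq0$
\begin{align}
|\lambda_k|&\leq|\eta|^2/|\tau|+C|\tau|^{1-1/\mu},\label{root1}\\
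|\im\lambda_k|&\leq C_1|\eta|^2|\im\tau|/|\tau|^2+C|\tau|^{1-1/\mu}\quad\text{if $\eta$ is real},\label{root2}
\end{align}
with an absolute constant $C_1$. Let $1-1/\mu<\alpha<1$ and $A=(C_1+1)R$, and put
\[U(x_1,\eta,s)=\int_{\Gamma_T}\exp\Big(is\tau+\frac{iA}{\tau}\sum_j\eta_j^2-(i\tau)^\alpha\Big)\sum_{k=1}^\mu e^{ix_1\lambda_k}\,d\tau.\]
Here $\Gamma_T$ is the real axis with $[-T,T]$ replaced by the lower semicircle, and $T\geq\max(\tau_0,|\eta|/\rho_0)$. The integrand is holomorphic in $(\eta,\tau)$, and $\operatorname{Re}(i\tau)^\alpha\geq c|\tau|^\alpha$. So $U$ is independent of $T$, entire in $\eta$, smooth in $(x_1,s)$, and $P(D_1,\eta,D_s)U=0$. Letting $T\to\infty$ gives $U=0$ for $s\leq0$.

Let $|x_1|<R$ and $0<s<\varepsilon:=R\rho_0^2$. For large real $\eta$ take $T=|\eta|/\rho_0$. The second term in the exponent has real part $-A|\eta|^2|\im\tau|/|\tau|^2$, so by \eqref{root2} the integrand is $O(e^{-c|\tau|^\alpha})$. Thus $U$ and its derivatives in $(x_1,s)$ decrease rapidly in $\eta$, and the inverse Fourier transform $u$ of $U$ with respect to $\eta$ is a smooth solution.

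For large complex $\eta$ take $T=|\eta|\sqrt{R/s}$. By \eqref{root1}, $|U|\leq C\exp((C_1+3)\sqrt{Rs}\,|\eta|)$. The Paley--Wiener theorem now gives $|y|\leq(C_1+3)\sqrt{Rs}$ on $\supp u$. Finally, $\int u(0,y,s)\,dy=U(0,0,s)$ has the Fourier--Laplace transform $2\pi\mu e^{-(i\tau)^\alpha}$, which does not decrease exponentially on the negative imaginary axis. So this function does not vanish near $s=0$, and $0\in\supp u$.\hfill$\square$

\begin{lem}\label{geom}
Let $\Omega$ be $P$-convex, and assume that the minimum principle fails along $V^\perp\neq\{0\}$. Then there are an open ball $O\subset V$, a relatively closed set $A\subset O$ with $\emptyset\neq A\neq O$, and $M>0$ such that the following cannot occur: for some choice of $e,v_j,N$, Lemma \ref{null} applies with constants $c_j$, and for some $a\in A$
\[A-a\subset\Big\{s\leq\sum b_jy_j^2\Big\}\ \text{near }0,\qquad\text{where }0\leq M|e|b_jc_j<1\text{ for all }j.\]
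\end{lem}

{\sc Proof.} Write $x=x'+x''$ with $x'\in V^\perp$, $x''\in V$. There are a compact set $K\subset V^\perp$ and a point $x_0$ such that $K+x_0''\subset\Omega$ and the minimum of $d_\Omega$ on $K+x_0''$ is attained at $x_0$ but not on $\partial K+x_0''$. Let $x_*\in\partial\Omega$ be nearest to $x_0$. By minimality $x_*-x_0\in V$. Moreover $\partial K+x_*''\subset\Omega$, and $K+x_0''+\theta(x_*-x_0)\subset\Omega$ for $0\leq\theta<1$. Choose a ball $O\subset V$ about $x_*''$ with $\partial K+\overline O\subset\Omega$, and put
\[A=\{a\in O;\ K+a\not\subset\Omega\},\qquad M=C_0(1+\operatorname{diam}(K+O)).\]
Choose $\chi\in C_c^\infty(\operatorname{int}K)$ equal to $1$ near $\{x'\in K;\ x'+\overline O\not\subset\Omega\}$.

Suppose that the situation described occurs. Move the origin to a point of $(K+a)\setminus\Omega$, and take $u$ from Lemma \ref{null} with $R=M|e|/C_0$. For small $\varepsilon$ the set
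\[\Pi=\Big\{x''\in V;\ \sum y_j^2/c_j\leq C_0Rs,\ 0<s\leq\varepsilon\Big\}\]
lies in $O\setminus A$, so $K+\Pi\subset\Omega$. Let $v=\chi(x')\psi(s)u$, where $\psi$ is smooth, $\psi=1$ for $s\leq\varepsilon/3$, and $\psi=0$ for $s\geq2\varepsilon/3$. Translate $v$ by increasing $s$ by $\theta\in(0,\varepsilon/3)$, keeping $x'$ and $y$ fixed. The translates $v_\theta$ belong to $C_c^\infty(\Omega)$, and all $P(D)v_\theta$ are supported in the compact subset
\[(\supp\nabla\chi+\overline O)\cup\big(K+(\Pi\cap\{s\geq\varepsilon/3\})\big)\]
of $\Omega$. But $\supp v_\theta$ comes arbitrarily close to $0\notin\Omega$, contrary to $P$-convexity.\hfill$\square$

\begin{prop}\label{forced}
Let $V\neq\R^d$ be a subspace. Every $P$-convex open set satisfies the minimum principle along $V^\perp$ in each of the following cases.
\begin{itemize}
\item[i)] $P$ vanishes on $V$.
\item[ii)] $P_m$ vanishes to the same order $\mu\geq1$ at all points of $V\setminus\{0\}$.
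\item[iii)] $V$ is a hyperplane and $P$ touches $V$.
\end{itemize}
\end{prop}

{\sc Proof.} Assume the contrary and take $O,A,M$ from Lemma \ref{geom}. Call $N\in V\setminus\{0\}$ a {\it normal} at $a\in A$ if $\langle a'-a,N\rangle\leq C|a'-a|^2$ for $a'\in A$ near $a$. Normals exist: take a point of $O\setminus A$ close to a boundary point of $A$ in $O$, and a nearest point of $A$. If $N$ is a normal at $a$, then in coordinates \eqref{coord}
\begin{equation}\label{parab}
A-a\subset\{s\leq b|y|^2\}\quad\text{near $0$, for some $b>0$.}
\end{equation}

In case i) take any normal $N$, any $e\notin V$, and $f=z$. In case ii) take any normal $N$, and choose $e$ such that $P_m(N+ze)$ vanishes at $z=0$ to order exactly $\mu$. As $z^\mu$ divides $F(z,\zeta,0)$, the Weierstrass polynomial $f$ of $F$ satisfies $f(z,\zeta,0)=z^\mu$. In both cases Lemma \ref{null} applies with arbitrarily small $c_j$, and \eqref{parab} contradicts Lemma \ref{geom}.

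In case iii) the $c_j$ need not be small. We shall choose the normal so that, for each $j$, either $c_j$ is small or $b_j=0$.

{\it Choice of the normal.} Let $E\subset V$ be the real Zariski closure of the set of all normals. It is a cone. Let $\tilde X$ be the normalization of the variety $\{\PP=0\}$. Since $P_m(e)\neq0$, the map $\pi:\tilde X\to(V+iV)\times\C$ induced by $(\xi+ze,h)\mapsto(\xi,h)$ is finite. Let $\tilde E=\pi^{-1}(E\times\{0\})$. Let $G$ be the set of those $q\in\tilde E$ for which $z(q')=O(|\pi(q')-\pi(q)|^2)$ as $q'\to q$ in $\tilde X\cap\{h=0\}$.

These sets are semialgebraic. By Hardt's triviality theorem \cite[Theorem 9.3.2]{BCR} there is a semialgebraic set $E_0\subset E$ with $\dim E_0<\dim E$, outside of which $E$ is an analytic manifold and $\tilde E\to E$ is a covering whose local sheets either lie in $G$ or miss $G$. The normals are Zariski dense in $E$, so there is a normal $N\notin E_0$, at a point $a$ say. Choose the $v_j$ and a splitting $\zeta=(\zeta',\zeta'')$ such that for small real $\zeta$
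\[N+\sum\zeta_jv_j\in E\iff\zeta''=g(\zeta'),\]
where $g$ is analytic and $|g(\zeta')|\leq C_2|\zeta'|^2$. We split $y=(y',y'')$ accordingly.

{\it The roots.} Let $Y$ be a component at $(N,0)$ satisfying (T1) and (T2). By homogeneity it corresponds to an irreducible factor $f=z^\mu+\sum_{k\geq1}a_k(\zeta,h)z^{\mu-k}$ of $F$. It is also the image of the germ of $\tilde X$ at a point $q\in G$. For $N'\in E$ near $N$ there is just one point of $\tilde X$ over $(N',0)$ near $q$, and it lies in $G$. Hence all roots of $f(\cdot,\zeta,0)$ are $O(|\zeta-\zeta_0|^2)$ as $\zeta$ tends to any small real point $\zeta_0$ of the graph of $g$. So the derivatives of $a_k(\cdot,0)$ of order less than $2k$ vanish on this graph, and therefore on its complexification. It follows that $|a_k(\zeta,0)|\leq C|\zeta''-g(\zeta')|^{2k}$, and the roots satisfy
\[|z|\leq C|\zeta''|^2+C|\zeta'|^4.\]
Thus Lemma \ref{null} applies, with arbitrarily small $c_j$ for the variables $\zeta'$.

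{\it The set $A$.} To contradict Lemma \ref{geom} it now suffices to show that $A-a\subset\{s\leq6b|y'|^2\}$ near $0$. This is a statement of the type of Bony's propagation theorem (cf.\ \cite[Section 8.5]{H}), and we prove it by comparison. For small $\delta$ and $0<\theta<\delta$ let
\[\Phi(y)=3b|y'|^2(1+48bC_2|y''|)+\theta|y''|+9b\max(|y''|-\delta/2,0)^2.\]
Suppose that $s-\Phi(y)$ has a positive maximum on the part of $A-a$ where $|y'|,|y''|,|s|\leq\delta$. By \eqref{parab}, a maximum point satisfies $0<s<\delta$, $|y'|<\delta$ and $0<|y''|<\delta$. Near it $\Phi$ is of class $C^{1,1}$, so $N-\sum\partial_j\Phi\,v_j$ is a normal. Since $\nabla\Phi=O(\delta)$, we obtain there
\[144b^2C_2|y'|^2+\theta\leq|\nabla_{y''}\Phi|\leq C_2|\nabla_{y'}\Phi|^2\leq C_2(12b|y'|)^2,\]
which is absurd. Hence $s\leq\Phi(y)$, and $\theta\to0$ gives $s\leq6b|y'|^2$ for $|y''|\leq\delta/2$.\hfill$\square$

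\section{A Uniqueness Theorem}

In this section $V$ is a hyperplane, $P_m(e)\neq0$, and $P$ does not touch $V$ at $N$. We use the coordinates \eqref{coord}, with $p=d-2$. Then every irreducible factor $f$ of $F$ at $0$ can be taken to be a Weierstrass polynomial in $z$, and it violates (T1) or (T2).

That one unsuitable root of an irreducible symbol can rule out all solutions with bounded support is an idea of John \cite{Jo}. Here only local irreducibility at a point at infinity is available. We exploit it through the function $g$ of the next lemma. The proof uses two theorems from local algebra.
\begin{itemize}
\item[(G)] (Grothendieck, \cite[Section 19.2]{BS}) If $\mathcal{A}$ is a complete Noetherian local domain of dimension $n$ and $I$ is a proper ideal with at most $n-2$ generators, then the punctured spectrum of $\mathcal{A}/I$ is connected.
\item[(HL)] (Hartshorne--Lichtenbaum, \cite[Theorem 8.2.1]{BS}) If $\mathcal{A}$ is a Noetherian local ring of dimension $n$ whose completion is a domain, and $\dim\mathcal{A}/I>0$, then $H^n_I(\mathcal{A})=0$.
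\end{itemize}

\begin{lem}\label{surface}
For each irreducible factor $f$ there are a real polynomial curve $\gamma$ in $\R^p$ with $\gamma(0)=0$ and a Puiseux series $z(w)$ with $f(z(w),\gamma(w),0)=0$ such that the following hold.
\begin{itemize}
\item[i)] Either $z(w)\notin\R$ for all small $w>0$, or $z(w)\in\R$ and $|z(w)|\geq cw$ for all small $w>0$.
\item[ii)] Let $\eta\in\R^p$ lie outside a certain proper algebraic subset, and let
\[S=\{(z,w,h)\in\C^3;\ f(z,\gamma(w)+h\eta,h)=0\}.\]
Let $B$ be the irreducible curve germ in $S\cap\{h=0\}$ containing the points $(z(w),w,0)$. Then near $0$ there is a holomorphic function $g$ on $S\setminus B$ with $|g|\leq C|h|^{-M}$ for some $M\geq1$, and with $g=1/h$ where $w=0$.
\end{itemize}
\end{lem}

{\sc Proof.} We take $\gamma(w)=\gamma_0(w)+w^k\omega$ with $\omega\in\R^p$. If (T1) fails, the curve selection lemma gives an analytic arc $(z_1(w),\gamma_1(w))$ issuing from $0$, with $\gamma_1$ real, $f(z_1,\gamma_1,0)=0$ and $|\im z_1(w)|\geq w^l$ for small $w>0$. Let $k>l\deg_zf$, and let $\gamma_0$ be the Taylor polynomial of $\gamma_1$ of degree $k-1$. Then $f(z_1(w),\gamma(w),0)=O(w^k)$, so there is a non-real root for every $\omega$.

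If (T1) holds, then (T2) fails, and we take $\gamma_0=0$, $k=1$. For $\omega$ outside a proper algebraic set some root of $f(\cdot,w\omega,0)$ is not $O(w^2)$. All the Puiseux roots are real for both signs of $w$, so they are power series. This gives i).

Next we show that the germ $S$ is irreducible for $(\omega,\eta)$ in a non-empty Zariski open set. Let $\tilde X$ be the normalization of $\{F=0\}\subset\C^d$, and let $q_0\in\tilde X$ be the point over $0$ belonging to $f$. Then $S$ is the image of the germ at $(q_0,0)$ of
\[\tilde S=\{(q,w)\in\tilde X\times\C;\ \zeta(q)=\gamma_0(w)+w^k\omega+h(q)\eta\}.\]
Where $(w,h)\neq(0,0)$, these equations can be solved for $\omega$ or for $\eta$. So the total space of this family over the parameters $(\omega,\eta)$ is normal there. In characteristic zero the general fibre of a morphism from a normal variety is normal (cf.\ \cite[9.9.4]{EGA}). For general $(\omega,\eta)$, distinct components of the germ $\tilde S$ can therefore meet only in $(q_0,0)$. On the other hand, $\tilde S$ is cut out by $d-2$ equations from a normal germ of dimension $d$. By (G) it is irreducible. We fix a real $\omega$ for which i) holds and $S$ is irreducible for general $\eta$.

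The local ring $\mathcal{A}$ of the reduced germ $S$ is an analytic domain of dimension two, so its completion is a domain. Let $I$ be the ideal of $B$ and $\mathcal{U}=\operatorname{Spec}\mathcal{A}\setminus\operatorname{Spec}(\mathcal{A}/I)$. By (HL), $H^1(\mathcal{U},\mathcal{O})=H^2_I(\mathcal{A})=0$. As $h$ and $w$ have no common zero on $\mathcal{U}$, their Koszul complex $0\to\mathcal{O}\to\mathcal{O}^2\to\mathcal{O}\to0$ is exact there. Hence $1=gh+g_1w$ with $g,g_1\in\Gamma(\mathcal{U},\mathcal{O})$. For some $M\geq1$ we have $I^Mg\subset\mathcal{A}$ and $I^Mg_1\subset\mathcal{A}$. Since $h\in I$, ii) follows.\hfill$\square$

\begin{prop}\label{unique}
Assume also that $P$ has no multiple factors. There is $R>0$ with the following property. Let $u\in C^\infty(\R^d)$ and $\varepsilon>0$. Suppose that, for $|x_1|\leq R$, we have $u=0$ if $s<0$ or $|y|>1$, and $P(D)u=0$ if $s<\varepsilon$. Then $u(0,y,s)=0$ for all $y$ and all sufficiently small $s$.
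\end{prop}

{\sc Proof.} Multiplying by a function of $s$ we may assume $u=0$ for $s>2\varepsilon$. Let $\hat u(x_1,\eta,\tau)$ be the Fourier--Laplace transform in $(y,s)$. For $|x_1|\leq R$ and $\im\tau\leq0$, it and its $x_1$-derivatives are $O(e^{|\im\eta|})$, while $P(D_1,\eta,\tau)\hat u=O(e^{|\im\eta|-\varepsilon|\im\tau|})$. Put
\[\phi(x_1)=\frac{P(D_1,\eta,\tau)-P(\lambda,\eta,\tau)}{D_1-\lambda}\,\hat u(x_1,\eta,\tau),\qquad\Psi(\lambda,\eta,\tau)=\phi(0).\]
Then $\Psi$ is entire. If $P(\lambda,\eta,\tau)=0$, then $(D_1-\lambda)\phi=P(D_1,\eta,\tau)\hat u$. Integrating this equation from the end of $[-R,R]$ at which $|e^{-i\lambda x_1}|$ is least, we get
\begin{equation}\label{basic}
|\Psi|\leq C(1+|\eta|+|\tau|)^me^{|\im\eta|}\big(e^{-R|\im\lambda|}+e^{-\varepsilon|\im\tau|}\big)\quad\text{if }P(\lambda,\eta,\tau)=0,\ \im\tau\leq0.
\end{equation}
Fix $\vartheta\in(0,\pi)$ with $\im(z_0e^{-i\vartheta})\neq0$ for all non-zero roots $z_0$ of $F(\cdot,0,0)$. Call $\eta\in\R^p$ {\it generic} if it is allowed in Lemma \ref{surface} for every $f$, and the discriminant of $P(\cdot,\eta,\tau)$ does not vanish identically in $\tau$.

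{\it Claim.} For generic $\eta$ there is $R(\eta)$, independent of $u$ and $\varepsilon$, such that for $R\geq R(\eta)$, $\tau=re^{-i\vartheta}$ and all roots $\lambda$ of $P(\cdot,\eta,\tau)$, the value $\Psi(\lambda,\eta,\tau)$ decreases exponentially as $r\to\infty$.

For roots with $\lambda/\tau\to z_0\neq0$ this follows from \eqref{basic}. Every other root belongs to some factor $f$. For this factor take $\gamma,z(w),S,B,g,M$ from Lemma \ref{surface}. We regard $\Psi$ as a function on $S\setminus\{h=0\}$, by evaluating it at $(\tau z,\tau\gamma(w)+\eta,\tau)$ with $\tau=1/h$. Let $S_r$ be the curve $S\cap\{\tau=re^{-i\vartheta}\}$. We have to estimate $\Psi$ at the points of $S_r$ with $w=0$.

Let $|\gamma(w)|\leq C_3|w|$ near $0$, and let $\rho>0$ be small. By \eqref{basic},
\begin{equation}\label{all}
\log|\Psi|\leq2C_3\rho r+o(r)\quad\text{on }S_r\cap\{|w|\leq2\rho\}.
\end{equation}
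The discriminant of the reduced equation of $S$ is a power of $h$ times a function not divisible by $h$. So $S$ is an unramified covering of $\{\rho/2\leq|w|\leq2\rho,\ 0<|h|<h_0(\rho)\}$ with at most $m$ sheets. Over the annulus $\rho/2\leq|w|\leq2\rho$, the irreducible curves in $S\cap\{h=0\}$ are disjoint connected coverings. For large $r$, each connected component of $S_r$ over the annulus is close to one of them and covers it. In particular, a component $\Sigma$ close to $B$ contains a lift of the segment $[\rho/2,2\rho]$ on which $z=z(w)+o(1)$.

There is $b>0$, independent of $u,\varepsilon,R,\rho$, such that on this lift
\begin{equation}\label{segment}
\log|\Psi|\leq(2C_3-bR)\rho r+o(r),
\end{equation}
provided that $\rho$ is so small that $bR\rho\leq\varepsilon\sin\vartheta$. If $z(w)$ is real, this follows from \eqref{basic}, since $|\im\lambda|\geq\frac c2\rho r\sin\vartheta-o(r)$. If $z(w)$ is not real, continue the sheet to all large $\tau$ with $\im\tau\leq0$. Take two rays in the lower half plane, close to the positive and the negative real axis. On them $R|\im\lambda|\geq\varepsilon|\im\tau|$ for large $|\tau|$, so by \eqref{basic}
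\[|\Psi|\leq C|\tau|^me^{(|\gamma(w)|-\varepsilon)|\im\tau|}.\]
In the sector between the rays $\Psi$ is of exponential type in $\tau$, and the opening is less than $\pi$. By the Phragm\'en--Lindel\"of theorem the estimate holds throughout the sector, uniformly for $w\in[\rho/2,2\rho]$. This gives \eqref{segment} with $b=1$.

A function $(w/\rho)^{1/j}$ with $j\leq m$ maps $\Sigma$ onto a fixed annulus, and the lift onto a radial slit. By the two constants theorem, \eqref{all} and \eqref{segment} give, with $\theta>0$ depending only on $m$,
\[\log|\Psi|\leq(2C_3-\theta bR)\rho r+o(r)\quad\text{on }\Sigma\cap\{|w|=\rho\}.\]
Let $n$ be the integer part of $\theta bR\rho r/(M\log r)$. On the components close to $B$ we have $|g|\leq Cr^M$, so $n\log|g|\leq\theta bR\rho r+o(r)$. On the other components $g$ is bounded as $r\to\infty$, so $n\log|g|\leq o(r)$. Hence $\log|\Psi g^n|\leq2C_3\rho r+o(r)$ on all of $S_r\cap\{|w|=\rho\}$. By the maximum principle this also holds where $w=0$. There $|g|=r$, so that
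\[\log|\Psi|\leq(2C_3-\theta bR/M)\rho r+o(r).\]
The claim follows, with $R(\eta)$ larger than $2C_3M/(\theta b)$ for every $f$.

By Lagrange interpolation, $\hat u(0,\eta,\tau)=\sum_\lambda\Psi(\lambda,\eta,\tau)/\partial_\lambda P(\lambda,\eta,\tau)$, where $\lambda$ runs over the roots. For generic $\eta$ the denominators are bounded below by a power of $|\tau|$. So for $R\geq R(\eta)$, $\hat u(0,\eta,\cdot)$ decreases exponentially along a ray in the open lower half plane. By the Phragm\'en--Lindel\"of and Paley--Wiener theorems,
\begin{equation}\label{vanish}
\int e^{-i\langle y,\eta\rangle}u(0,y,s)\,dy=0\quad\text{for }s<1/j,
\end{equation}
with some $j\in\N$ depending on $\eta$ and $u$.

By Baire's theorem we can fix $R\in\N$ such that the generic $\eta$ with $R(\eta)\leq R$ form a non-meagre set. Given $u$, one value of $j$ then works for a somewhere dense set of $\eta$. The integral in \eqref{vanish} is analytic in $\eta$, so $u(0,y,s)=0$ for $s<1/j$.\hfill$\square$\\

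{\sc Proof of Theorem \ref{lines}.} Sufficiency is Proposition \ref{forced} iii). Assume that $P$ does not touch $V$ at $N$. Neither this nor $P$-convexity depends on the multiplicities of the irreducible factors of $P$, so we may assume that there are no multiple factors. Take $R$ from Proposition \ref{unique}, and $\beta>0$ with $P_m(N+\theta e)\neq0$ for $0<|\theta|\leq2\beta$. Let $\psi\in C^\infty(\R)$ be even, with $\psi=0$ on $[-R,R]$ and $0<\psi'\leq\beta$ on $(R,\infty)$. Put
\[\Omega=\{x;\ |y|<1,\ s+\psi(x_1)>0\}.\]
On the segment $|x_1|\leq2R$, $y=0$, $s=\delta$, the function $d_\Omega$ tends to $0$ with $\delta>0$ at the midpoint but not at the ends. So the minimum principle fails along $V^\perp$.

It remains to show that $\Omega$ is $P$-convex. By regularization it suffices to consider $u\in C_c^\infty(\Omega)$. Let $\supp P(D)u$ lie in a compact set $K\subset\Omega$, on which $s+\psi\geq\delta>0$. Then $\supp u$ lies in the convex hull of $K$ \cite[Theorem 7.3.2]{H}. So it is enough to show that the minimum $a$ of $s+\psi$ on $\supp u$ is at least $\delta$.

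Suppose $a<\delta$. We apply Proposition \ref{unique} to translates of $D_1^ju$, $j<m$. It shows that the Cauchy data of $u$ on $x_1=0$ vanish for $s<a'$, for some $a'\in(a,\delta)$. Hence the products $u_\pm$ of $u$ with the indicator functions of $\{\pm x_1>0\}$ satisfy $P(D)u_\pm=0$ in $\{s+\psi<a'\}$. Choose the sign so that $s+\psi$ takes the value $a$ on $\supp u_\pm$. For small $\theta>0$, the function $s+\psi(x_1)\pm\theta x_1$ attains its minimum on $\supp u_\pm$ at a point where $s+\psi<a'$. Its gradient $N+(\psi'\pm\theta)e$ at that point is not characteristic. This contradicts Holmgren's theorem \cite[Theorem 8.6.5]{H}.\hfill$\square$

\section{Proof of Theorem \ref{main}}

{\sc Proof of Theorem \ref{main}.} Suppose that i) fails, say $\sigma_P(N)=0\neq P_m(N)$. We argue as Kalmes does for the wave operator in \cite[Example 12]{K1}. Let $\Gamma$ be a narrow open circular cone about $N$ on which $P_m\neq0$, let $\Gamma^\circ$ be its dual cone, and let $\Omega=\R^d\setminus\Gamma^\circ$. Then $\Omega$ is connected and $(x+\Gamma^\circ)\cap\Omega=\emptyset$ for all $x\in\partial\Omega$. By \cite[Theorem 9 i)]{K1} this makes $\Omega$ both $P$-convex and $P_m$-convex. On the hyperplane $\langle x,N\rangle=-1$ the function $d_\Omega$ tends to infinity. So the minimum principle fails along $N^\perp$, and by Proposition \ref{sing} $\Omega$ is not strongly $P$-convex. This shows the necessity of i) in a) and d). The necessity of ii) follows from Proposition \ref{sing} and Theorem \ref{lines}.

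Now assume i), and let $\Omega$ be $P$-convex. By Proposition \ref{sing} we have to verify the minimum principle along $V^\perp$ for maximal $V$. By i), $P_m$ vanishes on $V$. If $\Omega$ is $P_m$-convex, we apply Proposition \ref{forced} i) to $P_m$. This proves d) and the homogeneous case of c).

If $\dim V\leq1$, or if the order of vanishing of $P_m$ is locally constant on its zeros in $S^{d-1}$, then Proposition \ref{forced} ii) applies. This completes the proof of c).

If $V$ is a hyperplane and ii) holds, Theorem \ref{lines} applies. With Lemma \ref{loc} ii) this proves b). For $d\leq3$ every proper subspace is a hyperplane or has dimension at most one, so the first assertion of the theorem follows as well.\hfill$\square$\\

The proof decides the Tr\`eves property for every $P$, except when i) and ii) hold and there is a maximal $V$ with $2\leq\dim V\leq d-2$ such that the order of vanishing of $P_m$ is not constant on $V\setminus\{0\}$.

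In the examples we compute the zeros of $\sigma_P$ by Lemma \ref{loc} i). We use that adding a constant to $P$ does not change $\LL$, and that the elements of $\LL$ for a product are products of elements of $\LL$ for the factors.

\begin{example}
Let $d=3$ and $P=\xi_1\xi_2+a$, $a\in\C$. The maximal subspaces are the planes $\{\xi_1=0\}$ and $\{\xi_2=0\}$, so i) holds. For $a\neq0$ the germ of $\{\xi_1\xi_2+ah^2=0\}$ at $(e_3,0)$ is irreducible. Its intersection with $\{h=0\}$ contains both planes, so (T2) fails. Hence $P$ has the Tr\`eves property in $\R^3$ if and only if $a=0$. In particular, Kalmes' theorem does not survive the addition of a variable on which $P$ does not depend.
\end{example}

\begin{example}
Curved branches and condition (T1) both matter. Let $d=3$ and
\[P_0=\xi_1(\xi_1+i\xi_2)+1,\qquad H_a=|\xi_1\xi_3-a\xi_2^2|^4+|\xi|^6\quad(\xi\in\R^3,\ a\in\C).\]
At infinity $H_a^{(\alpha)}=O(H_a^{11/12})$ for $\alpha\neq0$, so $P_0$ and $P_0H_a$ have the same set $\LL$. For both, the only maximal subspace is $V=\{\xi_1=0\}$, and i) holds. As in the previous example, $P_0$ touches $V$ at $N$ unless $N\in\R e_3$. At $(\pm e_3,0)$, each branch belonging to $H_a$ meets $\{h=0\}$ in one or both of the surfaces $\xi_1\xi_3=a\xi_2^2$ and $\xi_1\xi_3=\bar a\xi_2^2$. These satisfy (T2), and they satisfy (T1) exactly for real $a$. So $P_0$ does not have the Tr\`eves property, while $P_0H_a$ has it if and only if $a$ is real.
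\end{example}

The last example shows that the bound $d\leq3$ in Theorem \ref{main} is sharp.

\begin{example}\label{four}
Let $d\geq4$, $P_0=(\xi_1+i\xi_2)\xi_3+1$ and $P=\xi_3P_0$. The maximal subspaces are $\{\xi_3=0\}$ and $V=\{\xi_1=\xi_2=0\}$. Thus i) holds, and ii) holds because of the factor $\xi_3$. Let
\[\Omega=\R^d\setminus\{x;\ x_1=x_2=0,\ x_4\geq0\}.\]
On $-e_4+V^\perp$ we have $d_\Omega=(1+x_1^2+x_2^2)^{1/2}$, so $\Omega$ is not $P$-convex for singular supports.

Let $u\in\mathscr{E}'(\Omega)$ and $K=\supp P(D)u$. Outside $K+\R e_3$ we have $P_0(D)u=0$. There the moments $u_j=\int x_3^ju\,dx_3$ satisfy $u_0=0$ and $u_j=-ij(D_1+iD_2)u_{j-1}$, so they all vanish. Hence $\supp u$ lies in the intersection of $K+\R e_3$ with the convex hull of $K$, which is a compact subset of $\Omega$. So $\Omega$ is $P$-convex, and $P$ does not have the Tr\`eves property.
\end{example}

\begin{thebibliography}{99}

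\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\it Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{BS} M.~P.~Brodmann, R.~Y.~Sharp, {\it Local Cohomology}, 2nd ed., Cambridge University Press, 2013.

\bibitem{CK} T.~Cia\'s, T.~Kalmes, {\it From zero solutions with partially bounded supports to solvability and Runge approximation for partial differential equations}, arXiv:2607.19272.

\bibitem{Co} D.~K.~Cohoon, {\it A characterization of the linear partial differential operators $P(D)$ which admit a nontrivial $C^\infty$ solution with support in an open prism with bounded cross section}, J.\ Differential Equations 8 (1970), 195--201.

\bibitem{EGA} A.~Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ.\ Math.\ IH\'ES 28 (1966).

\bibitem{H62} L.~H\"ormander, {\it On the range of convolution operators}, Ann.\ of Math.\ 76 (1962), 148--170.

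\bibitem{H70} L.~H\"ormander, {\it On the singularities of solutions of partial differential equations}, Comm.\ Pure Appl.\ Math.\ 23 (1970), 329--358.

\bibitem{H} L.~H\"ormander, {\it The Analysis of Linear Partial Differential Operators I, II}, Springer, Berlin, 1983.

\bibitem{Jo} F.~John, {\it Non-admissible data for differential equations with constant coefficients}, Comm.\ Pure Appl.\ Math.\ 10 (1957), 391--398.

\bibitem{K1} T.~Kalmes, {\it Every $P$-convex subset of $\R^2$ is already strongly $P$-convex}, Math.\ Z.\ 269 (2011), 721--731. Numbering as in arXiv:0907.3037.

\bibitem{K2} T.~Kalmes, {\it Surjectivity of differential operators and linear topological invariants for spaces of zero solutions}, Rev.\ Mat.\ Complut.\ 32 (2019), 37--55; arXiv:1408.4356.

\bibitem{Mal} B.~Malgrange, {\it Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution}, Ann.\ Inst.\ Fourier 6 (1955--56), 271--355.

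\bibitem{Sj} J.~Sj\"ostrand, {\it Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982).

\bibitem{Tr} F.~Tr\`eves, {\it Linear Partial Differential Equations with Constant Coefficients}, Gordon and Breach, New York, 1966.

\end{thebibliography}

\end{document}
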